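\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\g}{g_{a\gamma\gamma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathrm{T}^{2}\,\mathrm{m}^{4}}

\title{A coaxial axion helioscope and a conductor bound\\
on helioscope magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much solar-axion signal can be obtained from a given amount of
superconductor. For an iron-free magnet containing $Q$ ampere-metres of cable,
we prove that the figure of merit $f_{M}$, the three-dimensional form of
$B^{2}L^{2}A$, cannot exceed $(\mu_{0}Q)^{2}\ln(2+4\xi)/8\pi$, where $\xi$ is
the ratio of the conversion volume to the cable volume. For long magnets, the
bound is asymptotically attained at large $\xi$ by a single coil whose two legs
run along the axes of two X-ray telescopes, in front of their blind central
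zones. We give an explicit winding of this kind with the cable length, current
and field limit of the TASTE proposal. It is 27~m long and has
$f_{M}\ge1400~\fu$, compared with 500 for TASTE and 265 for the present design
of BabyIAXO. With the nominal detection parameters and exposure of BabyIAXO,
the projected sensitivity to the axion-photon coupling improves from
$1.5\times10^{-11}$ to $1.0\times10^{-11}$~GeV$^{-1}$ for masses below about
0.01~eV.
\end{abstract}

\section{Introduction and motivation}
\label{sec:motiv}
\subsection{Axions and axion-like particles}
The Peccei--Quinn mechanism~\cite{PQ} and many other extensions of the Standard
Model predict light pseudoscalars with a two-photon coupling $\g$. The Sun
would emit them at keV energies, and a magnet pointed at the Sun would convert
some of them to X rays. This instrument is the helioscope~\cite{Sikivie}.

The best limit obtained with a laboratory helioscope is
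$\g<5.8\times10^{-11}$~GeV$^{-1}$, from CAST~\cite{CAST2024}. Globular clusters
give a similar number~\cite{Dolan}. Conversion in the solar atmosphere gives
about $7\times10^{-12}$~GeV$^{-1}$ for masses $m_{a}\lesssim10^{-7}$~eV, but
ceases to improve on CAST above a few times $10^{-4}$~eV~\cite{NuSTAR}. Better
laboratory magnets are therefore of particular interest at meV masses.

\subsection{Landscape of experimental projects}
The Troitsk Axion Solar Telescope Experiment (TASTE)~\cite{TASTE} was proposed
around 35~km of existing cable, with a cross section of $4\times9$~mm$^{2}$ and
a rating of 3.5~kA at 5~T. Its actively shielded dipole has a field of 3.5~T, a
length of 12~m and a bore of 60~cm. The magnet figure of merit introduced in
Ref.~\cite{NGAH} is thus $f_{M}=B^{2}L^{2}A\approx500~\fu$.

The leading medium-scale project today is BabyIAXO~\cite{Baby}, with two 70~cm
bores between two 10~m racetrack coils. Its conceptual design gives
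$f_{M}\approx230~\fu$ and a reach of $1.5\times10^{-11}$~GeV$^{-1}$. A more
recent field map gives $f_{M}=265~\fu$~\cite{Ray}. The full International Axion
Observatory (IAXO) is designed for $6000~\fu$, with an eight-coil toroid wound
from 64~km of cable at 12.3~kA~\cite{IAXO}.

The studies closest to ours are Refs.~\cite{NGAH,Shilon,IAXO}, which compare
dipoles, solenoids and toroids and optimize particular families numerically.
Reference~\cite{IAXO} also considers placing the optics behind the toroid
coils, where the field is higher, and rejects this option because the coils
cover too much of the aperture. To our knowledge, neither a conductor bound
valid for all coil shapes nor the coaxial arrangement described below has been
given before.

\subsection{Limits and sensitivities}
We obtain two results. The first is the bound~(\ref{eq:bound}) on all iron-free
magnets, together with a family of coils, Eq.~(\ref{eq:attain}), which shows
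that its leading coefficient is exact. The second is a coil which respects the
TASTE cable budget and field limit and has $f_{M}\ge1400~\fu$,
Eq.~(\ref{eq:1400}), with end turns, their shadow and the finite conversion
path included. This is 2.8 times the TASTE value and 5.3 times the BabyIAXO
value. The price is a longer magnet without active shielding and, relative to
TASTE, a second telescope.

Both results are derived analytically, with the winding treated as a continuous
current density. The sensitivities in Table~\ref{tab:sens} are projections from
nominal detector parameters. The mechanical and cryogenic figures are
estimates, and we do not present an engineering design.

\section{The helioscope concept}
\label{sec:helio}
\subsection{Conversion in the helioscope}
Let the $z$ axis lie along the line of sight and label the rays by
$\zeta=x+iy$. In natural units, an axion of energy $\omega$ converts in vacuum
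with probability $(\g/2)^{2}|\int\mathbf{B}_{\perp}e^{iqz}dz|^{2}$, where
$q=m_{a}^{2}/2\omega$~\cite{RS,vanBibber}. In the coherent regime, the magnet
enters the signal through
\begin{equation}
f_{M}=\int_{\Omega}|\cB|^{2}\,d^{2}\zeta ,\qquad
\cB(\zeta)=\int\mathbf{B}_{\perp}\,dz ,
\label{eq:fM}
\end{equation}
where $\Omega$ is the aperture, of area $A$. This is the definition used for
BabyIAXO~\cite{Ray}. We integrate over the whole line, fringe fields included,
and correct for the finite path in Sec.~\ref{sec:fMdesign}.

The solar flux is $3.75\times10^{11}g_{10}^{2}$~cm$^{-2}$s$^{-1}$, where
$g_{10}=\g/10^{-10}$~GeV$^{-1}$~\cite{CAST2007}. The conversion probability is
$2.45\times10^{-21}g_{10}^{2}(|\cB|/\mathrm{T\,m})^{2}$. With optics and
detector efficiencies $\epsilon_{o}$ and $\epsilon_{d}$ and a time $t_{\odot}$
spent on the Sun, the expected number of signal events is
\begin{equation}
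N_{s}=290\,g_{10}^{4}\,\epsilon_{o}\epsilon_{d}\,
\frac{f_{M}}{\fu}\,\frac{t_{\odot}}{\mathrm{yr}} .
\label{eq:signal}
\end{equation}

\subsection{Projection on the aperture plane}
Consider a bounded, steady current density $\mathbf{J}$ of compact support,
with no magnetic materials present. We integrate the Biot--Savart law over $z$.
The contribution of $\mathbf{J}_{\perp}$ to $\mathbf{B}_{\perp}$ is odd in
$z-z'$ and drops out. For $J_{z}$ we use
$\int(\rho^{2}+z^{2})^{-3/2}dz=2/\rho^{2}$. In SI units, the result is
\begin{equation}
|\cB|=\frac{\mu_{0}}{2\pi}|Cj|,\qquad
Cj(\zeta)=\int\frac{j(\zeta')\,d^{2}\zeta'}{\zeta-\zeta'},\qquad
j=\int J_{z}\,dz .
\label{eq:proj}
\end{equation}
The problem is therefore exactly two-dimensional, whatever the shape of the
coil ends.

Let $Q$ be the available cable length times its operating current, so that
$\int|\mathbf{J}|\,dV\le Q$. The circuit is closed and the lines of sight
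contain no conductor. Hence
\begin{equation}
\int j\,d^{2}\zeta=0,\qquad \int|j|\,d^{2}\zeta\le Q,\qquad
j=0\ \mbox{on}\ \Omega .
\label{eq:constr}
\end{equation}
For the TASTE cable, $Q=1.225\times10^{8}$~A\,m.

\subsection{The coaxial arrangement}
The field of a conductor is strongest next to it, and a conventional bore uses
this field on one side only. A Wolter telescope, however, collects photons on
an annulus $r<\rho<R$ and is blind at its centre. A straight conductor on the
telescope axis casts no shadow on the annulus, and its field is used on all
sides. The return conductor can serve a second telescope in the same way.

Take two round legs of radius $a\le r$, centred at $\zeta=0$ and
$\zeta=D\ge2R$, which carry total currents $\pm I$ over an effective length
$L$. With $\kappa=\mu_{0}IL$, Eq.~(\ref{eq:proj}) gives, outside the legs,
\begin{equation}
|\cB|=\frac{\kappa}{2\pi}\left|\frac{1}{\zeta}+\frac{1}{D-\zeta}\right| .
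\label{eq:pair}
\end{equation}
Expanding the second term in powers of $\zeta$, we find that the average of
$|\cB|^{2}$ over the circle $|\zeta|=\rho$ is
$(\kappa/2\pi)^{2}[\rho^{-2}+(D^{2}-\rho^{2})^{-1}]$. The two complete annuli
therefore give
\begin{equation}
f_{0}=\frac{\kappa^{2}}{2\pi}
\left[\ln\frac{R^{2}}{r^{2}}+\ln\frac{D^{2}-r^{2}}{D^{2}-R^{2}}\right].
\label{eq:f0}
\end{equation}

\section{Figures of merit and technical requirements}
\label{sec:fom}
\subsection{Dipoles with a uniform field}
Suppose first that $\cB$ is uniform in a round bore $|\zeta|<R$. There
$Cj=-\sum_{n\ge1}c_{n}\zeta^{n-1}$ with $c_{n}=\int j\,\zeta^{-n}d^{2}\zeta$,
so $c_{n}=0$ for $n\ge2$. We rotate the axes to make $c_{1}\ge0$. Since
$|\mathrm{Re}\arctan v|\le\pi/4$ for $|v|<1$, the power series of the
arctangent gives
\[
Rc_{1}=\int j\;\mathrm{Re}\arctan(R/\zeta)\,d^{2}\zeta\le\pi Q/4 .
\]
Thus $|\cB|\le\mu_{0}Q/8R$, the value reached by the familiar thin $\cos\theta$
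winding~\cite{Wilson}, and
\begin{equation}
f_{M}\le\frac{\pi}{64}(\mu_{0}Q)^{2} .
\label{eq:uniform}
\end{equation}
For the TASTE cable this is $1163~\fu$. No choice of length or bore diameter
takes such a dipole beyond it.

\subsection{Arbitrary coils}
\label{sec:bound}
Now let the coil and the aperture have any shape and any number of parts. We
assume only that $|\mathbf{J}|\le J_{0}$ and that the winding has an overall
length $L_{0}$ along $z$. The cable volume is $V=Q/J_{0}$. We will prove that
\begin{equation}
f_{M}\le\frac{(\mu_{0}Q)^{2}}{8\pi}\,\ln(2+4\xi),\qquad
\xi=\frac{AL_{0}}{V} .
\label{eq:bound}
\end{equation}

Split $j=j_{+}-j_{-}$ into its positive and negative parts. By
Eq.~(\ref{eq:constr}), each part vanishes on $\Omega$ and has an integral of at
most $Q_{1}=Q/2$. Each is bounded by $\sigma_{0}=J_{0}L_{0}$. We estimate the
terms of
\begin{equation}
|Cj|^{2}=|Cj_{+}|^{2}+|Cj_{-}|^{2}
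-2\,\mathrm{Re}\left(Cj_{+}\overline{Cj_{-}}\right)
\label{eq:split}
\end{equation}
separately, using two known facts.

The first is the Ahlfors--Beurling inequality~\cite{AB}: if $0\le\nu\le\sigma$
and $\int\nu\le Q_{1}$, then
\begin{equation}
|C\nu|^{2}\le\pi\sigma Q_{1}
\label{eq:AB}
\end{equation}
everywhere. Indeed, after a translation and a rotation it suffices to maximize
$\int\nu\,\mathrm{Re}(1/\zeta)$. The sets $\mathrm{Re}(1/\zeta)>c>0$ are discs
touching the origin, so the maximum is reached by filling one of them, of
radius $b$ with $\pi b^{2}\sigma=Q_{1}$. It equals $Q_{1}/b$.

The second is the existence of the partial balayage~\cite{GS}, with the
standard regularity of the obstacle problem~\cite{KS}. For any bounded
$j_{+}\ge0$ of compact support and any $\sigma>0$, there is a compactly
supported function $u\ge0$ with the following properties. It belongs to
$W^{2,p}$ for all finite $p$, and hence to $C^{1}$. The density
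$\nu=j_{+}+\Delta u$ satisfies $\nu\le\sigma$, equals $\sigma$ on $E=\{u>0\}$
and equals $j_{+}$ almost everywhere outside $E$. In physical terms, the
current is spread out to density $\sigma$ without changing the field outside
the region it fills. The idea of using this construction to bound the size of
level sets is borrowed from harmonic analysis, see Ref.~\cite{SS} and
references therein.

Fix $\sigma<\sigma_{0}$. Outside $E$ the function $u$ is at its minimum, so
$C\nu-Cj_{+}=4\pi\,\partial u/\partial\zeta=0$ there. Moreover,
$\int\nu=\int j_{+}$. By Eq.~(\ref{eq:AB}), the set on which
$|Cj_{+}|^{2}>\pi\sigma Q_{1}$ is contained in $E$.

Put $Q_{E}=\int_{E}j_{+}\le Q_{1}$. Equality of the two integrals gives
$|E|=Q_{E}/\sigma$. Since $j_{+}\le\sigma_{0}$ and $j_{+}=0$ on $\Omega$, we
also have $|E\setminus\Omega|\ge Q_{E}/\sigma_{0}$. Therefore
\[
|E\cap\Omega|\le Q_{1}\left(\frac{1}{\sigma}-\frac{1}{\sigma_{0}}\right).
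\]
Write $\tau=\pi\sigma Q_{1}$ and $A_{0}=Q_{1}/\sigma_{0}=V/2L_{0}$. We have
shown that the part of $\Omega$ on which $|Cj_{+}|^{2}>\tau$ has an area of at
most $\min(A,\,\pi Q_{1}^{2}/\tau-A_{0})$. For $\tau\ge\pi Q_{1}^{2}/A_{0}$ it
is empty, by Eq.~(\ref{eq:AB}) applied to $j_{+}$ itself. Integration over
$\tau$ gives
\begin{equation}
\int_{\Omega}|Cj_{+}|^{2}\,d^{2}\zeta\le
\pi Q_{1}^{2}\ln\left(1+\frac{A}{A_{0}}\right)=\pi Q_{1}^{2}\ln(1+2\xi),
\label{eq:self}
\end{equation}
and the same holds for $j_{-}$. A uniformly filled disc surrounded by an
annular aperture gives equality. For current of one sign, the coaxial geometry
is thus exactly optimal.

The last term in Eq.~(\ref{eq:split}) is a superposition, with the weight
$2j_{+}(\zeta_{1})j_{-}(\zeta_{2})\ge0$, of the functions
$-\mathrm{Re}\,[(\zeta-\zeta_{1})\overline{(\zeta-\zeta_{2})}]^{-1}$. The
integral of the positive part of such a function is unchanged by translations,
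rotations and dilations, so we may set $\zeta_{1,2}=\pm1$. The function is then
$(1-|\zeta|^{2})/|1-\zeta^{2}|^{2}$, and
\[
\int_{|\zeta|<1}\frac{1-|\zeta|^{2}}{|1-\zeta^{2}|^{2}}\,d^{2}\zeta
=\int_{0}^{1}\frac{1-\rho^{2}}{1-\rho^{4}}\,2\pi\rho\,d\rho=\pi\ln2 .
\]
This term contributes at most $2\pi Q_{1}^{2}\ln2$. Adding the three
contributions and multiplying by $(\mu_{0}/2\pi)^{2}$, we obtain
Eq.~(\ref{eq:bound}).

\subsection{How closely the bound can be approached}
In Eq.~(\ref{eq:f0}), take $\pi a^{2}=A_{0}$, $r=a$, $D=2R$ and
$\kappa=\mu_{0}Q/2$. Then $R^{2}/a^{2}=1+\xi$, and
\begin{equation}
f_{0}=\frac{(\mu_{0}Q)^{2}}{8\pi}\,\ln\left(1+\frac{4\xi}{3}\right).
\label{eq:attain}
\end{equation}
Closed coils approach this value as $L_{0}/D\to\infty$ at fixed $\xi$. To see
this, use the ends described in Sec.~\ref{sec:winding} with
$\ell=\sqrt{L_{0}D}$ and $h=a(D/L_{0})^{1/4}$. The ratio $\ell/L_{0}$, the
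fraction of cable spent on crossings, the shadowed fraction of the aperture and
$|\mathbf{J}_{\perp}|/J_{0}$ all tend to zero.

The logarithms in Eqs.~(\ref{eq:bound}) and (\ref{eq:attain}) differ by less
than $\ln3$ for every $\xi$. The coefficient $1/8\pi$ is therefore the best
possible, and the coaxial coil is asymptotically optimal at large $\xi$.

For the TASTE cable, $V=1.26$~m$^{3}$ and $(\mu_{0}Q)^{2}/8\pi=943~\fu$.
Reaching the IAXO value with this cable would require $AL_{0}>180$~m$^{3}$, far
beyond a medium-scale instrument. A realistic goal is to pass the
limit~(\ref{eq:uniform}) with mirrors of an existing size. The legs must then
fit in the blind zones, the ends must cast a narrow shadow, and the field must
stay below 5~T.

\section{Magnet and cryogenics}
\label{sec:magnet}
\subsection{Winding}
\label{sec:winding}
We adopt the radii of an XMM-Newton mirror module~\cite{XMM}, the type foreseen
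for one of the BabyIAXO lines. The parameters are listed in
Table~\ref{tab:par}.

\begin{table}[ht]
\centering
\caption{\label{tab:par}Parameters of the coaxial magnet.}
\smallskip
\begin{tabular}{lcc}
\hline
number of turns, cable current & & 700, 3.5~kA\\
total current in a leg & $I$ & 2.45~MA\\
winding radius & $a$ & 0.14~m\\
casing radius and inner mirror radius & $r$ & 0.153~m\\
outer mirror radius & $R$ & 0.35~m\\
distance between the legs & $D$ & 1~m\\
effective length & $L$ & 23.8~m\\
length of each end region & $\ell$ & 3.2~m\\
overall length & $L_{0}=L+\ell$ & 27~m\\
half-thickness of the crossing layer & $h$ & 0.02~m\\
half-thickness of the web & $H$ & 0.025~m\\
\hline
\end{tabular}
\end{table}

The turns fill the first leg uniformly. A turn at $(x,y)$ returns at $(x+D,y)$.
It crosses between the legs at $z=\pm z_{0}$, where $z_{0}$ is distributed
uniformly between $(L-\ell)/2$ and $(L+\ell)/2$, independently of $(x,y)$. Each
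crossing follows three sides of a rectangle,
\[
(x,y)\to(x,hy/a)\to(x+D,hy/a)\to(x+D,y).
\]
Between the legs, all crossings thus lie in the thin layer $|y|\le h$. They are
enclosed in a web $|y|\le H$ which ties the legs together along their whole
length. Spreading the end turns is the usual way to lower the peak field of a
dipole~\cite{Wilson}. Here it also makes their shadow narrow.

Let $\mathbf{k}(x,y)$ be the planar current density formed by all the crossings
at one end. Then
\begin{equation}
J_{z}=w(z)\,\nabla\cdot\mathbf{k},\qquad
\mathbf{J}_{\perp}=-w'(z)\,\mathbf{k},
\label{eq:J}
\end{equation}
where $w=1$ for $|z|\le10.3$~m and falls linearly to zero at $|z|=13.5$~m. The
divergence $\nabla\cdot\mathbf{k}$ equals $\pm I/\pi a^{2}$ in the legs and
vanishes elsewhere. The heights of the horizontal segments follow a
semicircular distribution on $[-h,h]$, so $|k_{x}|\le2I/\pi h$. The vertical
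segments lie inside the legs, and $|k_{y}|\le I/\pi a$.

The mean of $|y|$ over a leg is $4a/3\pi$, so the mean length of a crossing is
at most
\[
p=D+8a/3\pi=1.119~\mathrm{m}.
\]
The coil needs at most $1400(L+p)=34.9$~km of cable. The components $|J_{z}|$,
$|J_{x}|$ and $|J_{y}|$ do not exceed 39.8, 24.4 and 1.8~A/mm$^{2}$. The cable
carries 97~A/mm$^{2}$, so it fills 41\% of the straight legs and less than 70\%
of the volume anywhere.

\subsection{Peak field}
\label{sec:peak}
We bound $|\mathbf{B}|$ at an arbitrary point, which by symmetry may be taken
at $z\ge0$. In this subsection, $\rho$ is the transverse distance from that
point to a current element.

\textit{Longitudinal currents.} Their field is transverse. It is given by the
two-dimensional Biot--Savart law with the additional weight
\[
\frac{1}{2}\int\frac{\rho^{2}\,w(z')\,dz'}{[\rho^{2}+(z-z')^{2}]^{3/2}},
\]
which depends only on $\rho$ and $z$ and lies between 0 and 1. A circle of
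radius $\rho$ about the observation point cuts a leg in an arc symmetric about
the line to the centre of that leg. All these arcs produce fields in the same
direction. The field of each leg is therefore at most that of an infinite one,
$(\mu_{0}I/2\pi)\min(d/a^{2},1/d)$, where $d$ is the distance to its axis.
Since $d_{1}+d_{2}\ge D$, the two legs together give at most
\[
B_{1}=\frac{\mu_{0}I}{2\pi}\left(\frac{1}{a}+\frac{1}{D-a}\right)
<4.07~\mathrm{T}.
\]

\textit{Transverse field of the nearer crossings.} Integration over $z'$
through the end region produces the difference of two inverse distances, whose
modulus is at most $1/\rho$. This field is thus bounded by
\[
B_{2}=\frac{\mu_{0}I}{4\pi\ell}\sqrt{S_{x}^{2}+S_{y}^{2}},\qquad
S_{x,y}=\frac{1}{I}\sup\int\frac{|k_{x,y}|}{\rho}\,d^{2}\zeta' .
\]
For a horizontal segment at a vertical distance $\eta$,
\[
\int\frac{dl}{\rho}\le2\,\mathrm{arsinh}\frac{D}{2|\eta|}
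\le2\ln\frac{D}{|\eta|}+\frac{2\eta^{2}}{D^{2}} .
\]
The middle expression and the semicircular distribution are both even and
decreasing away from zero, so the average is largest for a point at $y=0$.
There $\langle\ln|\eta|\rangle=\ln(h/2)-1/2$ and
$\langle\eta^{2}\rangle=h^{2}/4$, which gives
\[
S_{x}\le2\ln(2D/h)+1+h^{2}/2D^{2}<10.22 .
\]
The integral of $1/\rho$ over a disc of radius $a$ is at most $2\pi a$, so the
nearer leg contributes at most 2 to $S_{y}$. The other leg contributes at most
$(4a/3\pi)/(D/2-a)<0.17$. Hence $B_{2}<0.801$~T.

\textit{Longitudinal field of the nearer crossings.} Extending the $z'$
integration to the whole line bounds this field by $\mu_{0}I/2\pi\ell$ times
the mean total angle, counted without sign, under which a crossing is seen. A
crossing is a part of a convex curve, so this angle is at most $2\pi$. The
bound is $B_{3}=\mu_{0}I/\ell<0.963$~T.

\textit{The other end.} Its crossings are at least 10.3~m away and contribute
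at most $B_{4}=\mu_{0}Ip/[4\pi(10.3~\mathrm{m})^{2}]<0.003$~T.

Altogether,
\begin{equation}
|\mathbf{B}|\le\sqrt{(B_{1}+B_{2})^{2}+B_{3}^{2}}+B_{4}<4.97~\mathrm{T}
\label{eq:peak}
\end{equation}
everywhere. This is within the cable rating used in Ref.~\cite{TASTE}.

\subsection{Figure of merit}
\label{sec:fMdesign}
Since $\int w\,dz=L$, Eq.~(\ref{eq:pair}) is exact for this coil, with
$\kappa=73.2745$~T\,m$^{2}$. Equation~(\ref{eq:f0}) gives
\[
f_{0}=854.53\times(1.65499+0.10699)~\fu=1505.7~\fu .
\]

On a circle of radius $\rho\ge r$ about either leg, the web covers the angle
$2\arcsin(H/\rho)\le2.01H/\rho$. On the same circle,
$|\cB|\le(\kappa/2\pi)D/[\rho(D-\rho)]$. The loss in the two annuli is
therefore at most
\begin{align*}
4.02H\left(\frac{\kappa}{2\pi}\right)^{2}
\int_{r}^{R}\frac{D^{2}\,d\rho}{\rho^{2}(D-\rho)^{2}}
&=4.02H\left(\frac{\kappa}{2\pi}\right)^{2}
\left[\frac{1}{D-\rho}-\frac{1}{\rho}
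+\frac{2}{D}\ln\frac{\rho}{D-\rho}\right]_{r}^{R}\\
&=0.1005\times136.0\times6.221~\fu=85.0~\fu .
\end{align*}
This leaves at least $1420.6~\fu$ on the open area of 0.60~m$^{2}$.

Finally, let the conversion path extend only a distance $s$ beyond each end of
the winding. The current~(\ref{eq:J}) is the curl of the magnetization
$w\,\mathbf{e}_{z}\times\mathbf{k}$, and $\int|\mathbf{k}|\,d^{2}\zeta\le Ip$.
A dipole $\mathbf{m}$ produces at most $\mu_{0}|\mathbf{m}|/2\pi d^{3}$ at a
distance $d$. At an axial distance $v$ beyond the winding, we thus have
\begin{equation}
|\mathbf{B}|\le\frac{\mu_{0}Ip}{2\pi}\int_{0}^{\infty}
\frac{\min(v'/\ell,1)}{(v+v')^{3}}\,dv'
=\frac{\mu_{0}Ip}{4\pi\,v(v+\ell)} .
\label{eq:stray}
\end{equation}
For $s\ge0.5$~m, the two omitted tails change $\cB$ by at most
\[
\delta=\frac{\mu_{0}Ip}{2\pi\ell}\ln\left(1+\frac{\ell}{s}\right)
<0.343~\mathrm{T\,m}.
\]
The two complete annuli have an area of 0.623~m$^{2}$. The triangle inequality
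gives $\sqrt{f_{M}}\ge(37.69-0.271)$~T\,m$^{2}$, that is
\begin{equation}
f_{M}\ge1400~\fu .
\label{eq:1400}
\end{equation}

This exceeds the limit~(\ref{eq:uniform}) for uniform dipoles. For our aperture
and length, $\xi=12.9$ and the general bound~(\ref{eq:bound}) is $3760~\fu$. We
do not claim that the coil is the exact optimum. However, at fixed efficiency
and background, no iron-free winding with the same cable, length and aperture
area can improve on its reach in $\g$ by more than a factor of
$(3760/1400)^{1/4}<1.3$.

\subsection{Forces and cooling}
The following numbers are estimates for long straight legs. The stored energy
is
\[
\frac{\mu_{0}I^{2}}{2\pi}\left(\ln\frac{D}{a}+\frac14\right)
\int w^{2}dz\approx60~\mathrm{MJ},
\]
close to the 50~MJ of the BabyIAXO conceptual design. The legs repel each other
with a force of $\mu_{0}I^{2}/2\pi D=1.2$~MN/m. The web carries this load in
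tension, at a mean stress of 24~MPa, so no other support against it has to
cross the aperture. The cased legs and the web occupy 4.9~m$^{3}$, which
corresponds to about 14~tons with an aluminium structure.

The casing is too thin to contain a separate cryostat. The conversion volume
must therefore be cold, as was planned for TASTE, and its opening towards the
mirrors needs an X-ray-transparent thermal screen. Cooling, quench protection
and the layout of the individual turns remain to be designed.

\section{X-ray photon collection}
\label{sec:X}
\subsection{X-ray optics}
Since the field is not uniform, we should check that it is not concentrated
where the mirror is inefficient. Let $\epsilon(\rho)$ be the spectrum-averaged
throughput and $\bar\epsilon$ its mean over the annulus. We assume that
$\epsilon$ does not increase with $\rho$, as expected when the outer shells
reflect at larger grazing angles.

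By Sec.~\ref{sec:fMdesign}, the angular average of $|\cB|^{2}$, with the shadow
counted as zero, is at least $(\kappa/2\pi)^{2}W(\rho)$, where
\[
W=\frac{1}{\rho^{2}}+\frac{1}{D^{2}-\rho^{2}}
-\frac{1.005\,HD^{2}}{\pi\rho^{3}(D-\rho)^{2}} .
\]
Differentiating term by term, we find $\rho^{3}W'<-2+0.04+0.22<0$ on $[r,R]$.
Chebyshev's integral inequality for two non-increasing functions then gives
$\int_{\Omega}\epsilon|\cB|^{2}\ge\bar\epsilon\times1420.6~\fu$. The triangle
inequality with the weight $\epsilon$ accounts for the tails as before. Hence
Eq.~(\ref{eq:signal}) with $\epsilon_{o}=\bar\epsilon$ and $f_{M}=1400~\fu$ is
a lower bound on the signal from on-axis rays.

We use the nominal BabyIAXO value $\epsilon_{o}=0.35$~\cite{Baby} for all
magnets. For a conventional bore it refers to the full disc, while for ours it
refers to the annulus and corresponds to only 0.28 over the disc. We thus take
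no credit for the 19\% of a conventional bore which is lost in the blind zone
of such a mirror. Optics with a much smaller blind zone, such as the custom
BabyIAXO telescope~\cite{Yu}, would have their inner shells covered by our
legs.

\subsection{Detectors and projected sensitivity}
To compare the magnets, we apply the same counting analysis to each. Every
mirror has a focal spot of 0.3~cm$^{2}$~\cite{Baby}, and we count a background
rate $\bar b$ over an energy window of 7~keV. TASTE has one mirror, and the
other two instruments have two. We consider three scenarios:

I. The BabyIAXO baseline: $\epsilon_{d}=0.7$,
$\bar b=10^{-7}$~keV$^{-1}$cm$^{-2}$s$^{-1}$ and $t_{\odot}=0.75$~yr. This
gives 5 background events per mirror.

II. The same detectors with the TASTE exposure, $t_{\odot}=1.5$~yr. This gives
10 events per mirror.

III. The TASTE exposure with the IAXO detector goals, $\epsilon_{d}=0.8$ and
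$\bar b=10^{-8}$~keV$^{-1}$cm$^{-2}$s$^{-1}$. This gives 1 event per mirror.

If the observed count equals an expected background of 1, 2, 5, 10 or 20
events, the 95\% Poisson upper limit on $N_{s}$ is 3.74, 4.30, 5.51, 6.96 or
9.06, respectively. Equation~(\ref{eq:signal}) then gives
Table~\ref{tab:sens}.

\begin{table}[ht]
\centering
\caption{\label{tab:sens}Projected 95\% CL reach in $\g$, in units of
$10^{-11}$~GeV$^{-1}$, for coherent conversion.}
\smallskip
\begin{tabular}{lccccc}
\hline
magnet & $f_{M}$, $\fu$ & mirrors & I & II & III\\
\hline
BabyIAXO~\cite{Ray} & 265 & 2 & 1.49 & 1.34 & 1.07\\
TASTE~\cite{TASTE} & 500 & 1 & 1.20 & 1.07 & 0.89\\
coaxial & 1400 & 2 & 0.98 & 0.88 & 0.71\\
\hline
\end{tabular}
\end{table}

The first entry agrees with the published BabyIAXO projection. The TASTE
entries are below the $2\times10^{-11}$~GeV$^{-1}$ quoted in
Ref.~\cite{TASTE}, which assumed a higher background and rescaled the CAST
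limit. That difference is not a gain due to our magnet, and only entries in the
same column should be compared. The coaxial coil improves the reach by a factor
of 1.5 over BabyIAXO and 1.2 over TASTE, the background of the second detector
included.

\section{Tracking and infrastructure}
\label{sec:platform}
With the 7.5~m focal length, the instrument is about 37~m long. It would not
fit in the hangar proposed for TASTE, and its mount would have to span a length
similar to that of IAXO, although the cold mass is about nine times smaller.
This is the main cost of the design. The cold mass must be supported at several
points to keep it straight to a few millimetres.

The emitting core of the Sun has an angular radius of about 1~mrad. For a ray
at an angle $\theta$, the shadow of each leg grows by $2r\theta L_{0}$, and the
shadow of the web also widens. We estimate a loss of order 10\% at the edge of
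the core and less on average. Neither this loss nor absorption in the thermal
screen is included in Table~\ref{tab:sens}. A combined loss of 20\% would raise
the entries in its last row by 6\%.

The coil has no active shielding. Equation~(\ref{eq:stray}) limits the stray
field to 0.15~T at 0.5~m from the end of the winding, 27~mT at 2~m and 3.1~mT
at 8~m. Mirrors with nickel shells may have to be moved back, which does not
affect Eq.~(\ref{eq:1400}).

\section{Discussion and conclusions}
\label{sec:concl}
\subsection{Mass range}
For $qD\ll1$, the signal is reduced approximately by the squared Fourier
transform of $w/L$,
\[
\left[\frac{\sin(qL/2)}{qL/2}\;\frac{\sin(q\ell/2)}{q\ell/2}\right]^{2}.
\]
At the mean solar-axion energy of 4.2~keV, this factor is 0.99, 0.84 and 0.38
for $m_{a}=5$, 10 and 15~meV. The advantage in signal over the shorter magnets
disappears at about 16~meV. Higher masses require a buffer
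gas~\cite{vanBibber}, and we claim no improvement in that regime.

\subsection{Scaling to a larger instrument}
Multiply $I$, $\ell$, $s$ and all transverse dimensions by $\lambda$, keeping
$L$ fixed. The bounds $B_{1}$, $B_{2}$ and $B_{3}$ are unchanged, and the
argument of Sec.~\ref{sec:fMdesign} gives
\[
\sqrt{f_{M}}\ge\lambda\,(37.69-0.271\lambda)~\mathrm{T\,m^{2}} .
\]
For $\lambda=2.1$ we have $B_{4}<0.02$~T, so the field stays below 5~T, while
$f_{M}>6000~\fu$. The coil uses $2.7\times10^{8}$~A\,m of conductor, against
$7.9\times10^{8}$~A\,m in the IAXO toroid with the same figure of merit. Its
estimated stored energy is 260~MJ, against 500~MJ~\cite{IAXO}. It would,
however, be 30.5~m long and need two annular mirrors of 1.5~m diameter, which
would have to be developed.

\subsection{Brief conclusions}
At a fixed amount of conductor, the figure of merit of an iron-free helioscope
magnet grows at most logarithmically with the conversion volume. We have found
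the exact coefficient of this logarithm and shown that it is attained by
placing the conductor on the axes of the X-ray telescopes. With the cable
budget of TASTE and mirrors of an existing size, the resulting coil has more
than five times the figure of merit of BabyIAXO. It would bring the projected
reach of a medium-scale helioscope to $(0.7-1.0)\times10^{-11}$~GeV$^{-1}$ at
meV masses and below, depending on the detectors and the exposure.

\end{document}
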